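\documentclass[leqno,10pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\R^d}}
\newcommand{\Sph}{\mathbb S}
\newcommand{\B}{\mathcal B}
\newcommand{\lap}{\Delta_\infty^h}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\bf Sharp large time asymptotics for homogeneous\\ infinity-Laplacian flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that solutions of $u_t=|Du|^{h-3}\langle D^2u\,Du,Du\rangle$ in $\Rd$, $h>1$, converge to a Barenblatt solution for all data, of any sign, that have an integrable radial majorant. This is the largest class that a radial majorant can define. For compactly supported data with a nonzero limit we find the sharp rate and the second term of the expansion. The free boundary approaches an expanding sphere displaced by a Lipschitz function of the direction, and we determine the closure of the set of displacements that occur.
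\end{abstract}

\section{Introduction}

The subject of this paper is the large time behaviour of the Cauchy problem
\begin{equation}\label{E:main}
 u_t=\lap u\quad\text{in }\Rd\times(0,\infty),\qquad u(\cdot,0)=u_0\in C_0(\Rd),
\end{equation}
where $h>1$, $\lap u=|Du|^{h-3}\langle D^2u\,Du,Du\rangle$, and $C_0$ denotes the continuous functions that vanish at infinity. In every dimension, radial solutions obey the one-dimensional $p$-Laplace equation with $p=h+1$. Among them are the Barenblatt solutions $\B_R(|x|,t)$, where for $R\ge0$ and $r\in\R$
\[
 \B_R(r,t)=c_h\,t^{-\beta}\bigl(R^q-|rt^{-\beta}|^q\bigr)_+^{\frac h{h-1}},\qquad
 \beta=\frac1{2h},\quad q=\frac{h+1}h,
\]
and $c_h=2^{-\frac1{h-1}}\bigl(\frac{h-1}{h+1}\bigr)^{\frac h{h-1}}$. We put $\B_{-R}=-\B_R$. The mass $m(R)=\int_\R\B_R(r,t)\,dr$ does not depend on $t$, and $m$ is an increasing bijection of $\R$.

For $h=3$ and compactly supported data, the decay rate was found by Akagi, Juutinen and Kajikiya \cite{AJK}. Portilheiro and V\'azquez \cite[Theorem 1.2]{PV} proved, for all $h>1$ and all nontrivial, nonnegative, compactly supported data, that
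\begin{equation}\label{E:conv}
 \lim_{t\to\infty}t^{\beta}\sup_{x\in\Rd}|u(x,t)-\B_{R_*}(|x|,t)|=0
\end{equation}
for some $R_*>0$ (the exponent of $t$ is misprinted in the arXiv version). Their argument rests on Aleksandrov reflection, which needs both restrictions on the data, and it gives no rate. The same approach is used in \cite{PV2} for a porous medium version of the equation, and by Parviainen and V\'azquez \cite{PaV} for $u_t=|Du|^\kappa\Delta_pu$ with finite $p$. As far as we know, \cite{PV} is still the best result for \eqref{E:main}. Its last section asks for a wider class of data, and for an optimal one.

Here we remove both restrictions, characterize $R_*$, and compute the next term of the expansion. The tools are two monotone quantities, which replace the missing conservation of mass, and a sharp semiconvexity estimate for the pressure.

Estimates of the latter kind go back to Aronson and B\'enilan \cite{AB}, and for the one-dimensional $p$-Laplacian to Esteban and V\'azquez \cite{EV}. We derive ours from a Harnack inequality, proved by doubling the space and time variables. That method is due to Andrews, Hauer and Slegers \cite{AHS1,AHS2}, and Jeffres and Li \cite{JL} have applied it to viscosity solutions of several classes of equations. We claim no novelty for the Harnack inequality, but we prove the version we need in full. The use of semiconvexity to locate an interface up to $o(1)$ follows V\'azquez's work on the one-dimensional porous medium equation \cite{V}. For that equation, solutions of changing sign were studied in \cite{KV2}.

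\subsection{Main results}

The upper and lower radial envelopes of a solution are the even functions
\[
 U(r,t)=\max_{|x|=|r|}u(x,t),\qquad L(r,t)=\min_{|x|=|r|}u(x,t),\qquad r\in\R .
\]

\begin{theorem}[Asymptotic behaviour for the Cauchy problem]\label{T:1}
Let $u_0\in C_0(\Rd)$, of any sign, satisfy
\begin{equation}\label{E:class}
 \int_0^\infty\max_{|x|=r}|u_0(x)|\,dr<\infty .
\end{equation}
Then \eqref{E:conv} holds for some $R_*\in\R$, and as $t$ increases from $0$ to $\infty$,
\begin{equation}\label{E:mass}
 \int_\R U(r,t)\,dr\searrow m(R_*),\qquad \int_\R L(r,t)\,dr\nearrow m(R_*).
\end{equation}
If $u_0\ge0$ and $u_0\not\equiv0$, then $R_*>0$. If instead $u_0\in C_0(\Rd)$ is radial, nonnegative and violates \eqref{E:class}, then $t^\beta u(0,t)\to\infty$.
\end{theorem}

Thus a bound $|u_0(x)|\le\Phi(|x|)$, with $0\le\Phi\in C_0([0,\infty))$, guarantees \eqref{E:conv} if and only if $\Phi$ is integrable. Proposition~\ref{P:slow} treats some nonradial data beyond \eqref{E:class}.

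For compactly supported data we go one order further. The case $R_*<0$ follows by changing the sign of $u$.

\begin{theorem}[Second term and free boundary]\label{T:2}
Let $u_0\in C_c(\Rd)$, of any sign, and suppose that $R_*>0$. Then $u\ge0$ for large $t$, and there is a Lipschitz function $\sigma$ on the unit sphere, the \emph{shift} of $u$, such that
\begin{equation}\label{E:second}
 \lim_{t\to\infty}t^{2\beta}\sup_{x\ne0}\bigl|u(x,t)-\B_{R_*}\bigl(|x|-\sigma(\hat x),t\bigr)\bigr|=0,\qquad \hat x=x/|x| .
\end{equation}
For every $\eps>0$ and all large $t$,
\begin{equation}\label{E:fb}
\begin{aligned}
 u(x,t)&>0&&\text{if }|x|<R_*t^\beta+\sigma(\hat x)-\eps,\\
 u(x,t)&=0&&\text{if }|x|>R_*t^\beta+\sigma(\hat x)+\eps .
\end{aligned}
\end{equation}
If moreover $u_0\ge0$ is supported in $\{|x|\le r_0\}$, then for all $t>0$
\begin{equation}\label{E:rate}
 \sup_x|u(x,t)-\B_{R_*}(|x|,t)|\le C\,r_0\,R_*^{\frac2{h-1}}\,t^{-2\beta},
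\end{equation}
with $C$ depending only on $h$.
\end{theorem}

A translation of the data adds a linear function to $\sigma$. In dimension $d\ge2$ there are many other shifts. Let $\Sigma$ be the closed set of those continuous functions $\sigma$ on the unit sphere for which
\[
 \psi_\sigma(x):=\max_{|\theta|=1}\bigl(x\cdot\theta-\sigma(\theta)\bigr)
 \quad\text{satisfies}\quad\min_{\Rd}\psi_\sigma=0 .
\]

\begin{theorem}[The set of shifts]\label{T:3}
Every shift belongs to $\Sigma$. For each $R>0$, the shifts of nonnegative compactly supported solutions with $R_*=R$ are dense in $\Sigma$ in the uniform norm. They include the support function of every compact convex set with empty interior.
\end{theorem}

\begin{rmk}[1]
Apply \eqref{E:second} to a translate of $u$. Since $\B_{R_*}$ is $C^1$, for every $a\in\Rd$ we get
\[
 t^{2\beta}\sup_x|u(x,t)-\B_{R_*}(|x-a|,t)|\to
 \max_r|\partial_r\B_{R_*}(r,1)|\;\max_{|\theta|=1}|\sigma(\theta)-a\cdot\theta| .
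\]
So the rate in \eqref{E:rate} is sharp, and no choice of centre improves it unless $\sigma$ is linear. For $d=1$ all elements of $\Sigma$ are linear. For $d\ge2$, every continuous function on the sphere lies in $\Sigma$ after a constant is added.
\end{rmk}

\begin{rmk}[2]
A direction-dependent Lipschitz shift is known for Fisher--KPP fronts \cite{RRR}. The proof here is different.
\end{rmk}

\noindent{\bf Notations}

We write $\Sph$ for the unit sphere, $\|\cdot\|$ for the supremum norm in space, $u(t)=u(\cdot,t)$ and $f_\pm=\max\{\pm f,0\}$. The letter $C$ denotes constants that may change from line to line.

\tableofcontents

\section{Viscosity solutions}

The operator $\lap$ is extended by $0$ where the gradient vanishes. Since $h>1$, this extension is continuous and degenerate elliptic, and solutions are understood in the viscosity sense of \cite{CIL}. The equation is invariant under rigid motions, addition of constants, $u\mapsto-u$ and $u\mapsto\lambda u(x,\lambda^{h-1}t)$. We use three known facts.

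\smallskip\noindent
\emph{Existence} \cite{PV}. Problem \eqref{E:main} has a unique solution $u(t)=S_tu_0$ in $C([0,\infty);C_0(\Rd))$. If $u_0$ has compact support, the support of $u(t)$ stays bounded on bounded time intervals.

\smallskip\noindent
\emph{Comparison} \cite[Theorem 8.2]{CIL}, \cite{PV}. Let $\underline u$ and $\overline u$ be a continuous subsolution and supersolution in $\Omega\times(t_0,t_1)$, with $\Omega$ open. If $\underline u\le\overline u$ on the parabolic boundary, and $\limsup_{|x|\to\infty}(\underline u-\overline u)\le0$ uniformly in $t$, then $\underline u\le\overline u$. (For unbounded $\Omega$, intersect with large balls and add a small constant.) In particular, $S_t$ is a contraction for $\|\cdot\|$ and does not increase Lipschitz constants.

\smallskip\noindent
\emph{Dimension one.} Write $S^1_t$ for the semigroup when $d=1$. If $f\in L^1\cap C_0(\R)$, then $S^1_tf$ is the weak solution of $z_t=\frac1h(|z_r|^{h-1}z_r)_r$, see \cite{JLM}, and $\int S^1_tf=\int f$. If also $f\ge0$, the theorem of Kamin and V\'azquez \cite{KV} gives
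\begin{equation}\label{E:KV}
 t^\beta\|S^1_tf-\B_R(\cdot,t)\|\to0,\qquad m(R)=\int_\R f .
\end{equation}

If $z$ is a one-dimensional solution and $\theta\in\Sph$, then $z(x\cdot\theta,t)$ is a solution in $\Rd$, because the gradient of a test function is parallel to $\theta$ at a contact point. We call these \emph{planar} solutions.

\begin{lemma}[Envelopes]\label{L:env}
Let $u$ solve \eqref{E:main}. For $0\le s<t$ we have $U(t)\le S^1_{t-s}U(s)$ and $L(t)\ge S^1_{t-s}L(s)$.
\end{lemma}

\begin{proof}
By symmetry and comparison, it suffices to show that $U$ is a subsolution on the whole line. Let $\phi\in C^2$ touch $U$ from above at $(\bar r,\bar t)$.

If $\bar r\ne0$, say $\bar r>0$, then $\phi(|x|,t)$ touches $u$ from above at a point where the maximum defining $U$ is attained. This gives $\phi_t\le|\phi_r|^{h-1}\phi_{rr}$.

If $\bar r=0$, evaluate the derivatives of $\phi$ at $(0,\bar t)$ and put $c=|\phi_r|$. From $u(x,t)\le\phi(\pm|x|,t)$ we get, locally,
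\[
 u(x,t)-u(0,\bar t)\le\phi_t\,(t-\bar t)-c|x|+C\bigl(|x|^2+(t-\bar t)^2\bigr).
\]
If $c=0$, the right side is a test function with zero gradient, so $\phi_t\le0$ as required. If $c>0$, then for every $N$ we have $-c|x|+C|x|^2\le\frac c2x_1-N|x|^2$ near $0$. Hence $\phi_t\le-2N(c/2)^{h-1}$ for every $N$, which is absurd.
\end{proof}

Reflection will be used only for Theorem~\ref{T:2}, in the following form.

\begin{lemma}[Reflection]\label{L:refl}
Let $u_0\ge0$ be supported in $\{|x|\le r_0\}$. If $|y|\ge6r_0$, $\theta\in\Sph$ and $t\ge0$, then
\[
 u\bigl((|y|-2r_0|\theta-\hat y|)\theta,\,t\bigr)\ge u(y,t).
\]
\end{lemma}

\begin{proof}
Put $\delta=2r_0|\theta-\hat y|\le4r_0$ and $x=(|y|-\delta)\theta$, and assume $x\neq y$. Then
\[
 2r_0|x-y|\le\delta(2r_0+|y|)\le\delta(2|y|-\delta)=|y|^2-|x|^2 .
\]
So $u_0$ vanishes in the half-space of points closer to $y$ than to $x$. In that half-space, compare $u$ with its reflection in the boundary.
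\end{proof}

We shall combine this with the elementary identity
\begin{equation}\label{E:angle}
 |\theta-\hat y|^2=2(|y|-y\cdot\theta)/|y| .
\end{equation}

\section{Special solutions}

\subsection{Similarity solutions and the pressure}

The function $\B_R(|x|,t)$ is a solution in every dimension \cite{PV}. The profile $\B_R(\xi,1)$ is $C^1$ in $(R,\xi)\in[0,\infty)\times\R$, and
\begin{equation}\label{E:Bder}
 |\partial_R\B_R(\xi,1)|+|\partial_\xi\B_R(\xi,1)|\le CR^{\frac2{h-1}},\qquad
 |\partial_\xi\B_R(\xi,1)|\le CR^{\frac q{h-1}}|\xi|^{\frac1h},
\end{equation}
with $C=C(h)$.

The \emph{pressure} of a solution $u\ge0$ is $v=(u/d_h)^{\frac{h-1}h}$, where $d_h=\frac1h(h-1)^{\frac h{h-1}}$. Where it is positive, it satisfies $v_t=(h-1)v\lap v+|Dv|^{h+1}$. The pressure of $\B_R$ is
\begin{equation}\label{E:Bpress}
 b\,t^{-1/h}\bigl((Rt^\beta)^q-|r|^q\bigr)_+,\qquad b=\beta^{1/h}/q .
\end{equation}
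Its Lipschitz constant in $r$ is $(\beta Rt^{\beta-1})^{1/h}$.

We also use the variables
\[
 w=t^{\frac{h-1}{2h^2}}\,v,\qquad \tau=t^\mu/\mu,\qquad\mu=\frac{h+1}{2h}<1,
\]
in which the equation reads
\begin{equation}\label{E:w}
 w_\tau=(h-1)\,w\,\bigl(\lap w+k(\tau)\bigr)+|Dw|^{h+1},\qquad k(\tau)=\frac1{h(h+1)\tau}.
\end{equation}
These smooth increasing changes of variables preserve viscosity inequalities on the positivity set. They turn $\B_R$ into $(bR^q-Z(|r|,\tau))_+$, where
\[
 Z(r,\tau)=h(h+1)^{-q}r^q\tau^{-1/h}=\sup_{p\ge0}\,(pr-\tau p^{h+1}),\qquad r\ge0 .
\]
The function $Z$ is homogeneous of degree one, and for $r>0$
\begin{equation}\label{E:Z}
 -Z_\tau=Z_r^{h+1}=\frac Z{h\tau},\qquad Z_r^{h-1}Z_{rr}=k(\tau).
\end{equation}

\subsection{Traveling waves}

For $c>0$, $\zeta\in\R$ and $\theta\in\Sph$, the function
\begin{equation}\label{E:TW}
 c^{1/h}(\zeta+ct-x\cdot\theta)_+
\end{equation}
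is the pressure of a solution \cite[Section 3]{PV}.

\subsection{Solutions with a convex core}

\begin{prop}\label{P:core}
If $\sigma\in\Sigma$ and $R>0$, then $\overline u(x,t)=\B_R(\psi_\sigma(x),t)$ is a supersolution. If $\sigma$ is the support function of a compact convex set $K$ with empty interior, then $\sigma\in\Sigma$, $\psi_\sigma=\dist(\cdot,K)$, and $\overline u$ is a solution.
\end{prop}

\begin{proof}
Fix $(x_0,t_0)$, and let $\theta$ attain the maximum defining $\psi_\sigma(x_0)$. If $\psi_\sigma(x_0)>0$, then near $(x_0,t_0)$ the planar solution $\B_R(x\cdot\theta-\sigma(\theta),t)$ lies above $\overline u$, with equality at that point. A test function touching $\overline u$ from below also touches this solution, so it satisfies the required inequality.

If $\psi_\sigma(x_0)=0$, then $x_0$ is a maximum point of $\overline u(t_0)$, and $\overline u(x_0+r\theta,t_0)\le\B_R(r,t_0)$ for $r\ge0$. A $C^2$ function touching from below would give $\B_R(r,t_0)\ge\B_R(0,t_0)-Cr^2$ for small $r$. This is false because $q<2$.

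In the second case, $\psi_\sigma=\dist(\cdot,K)$ outside $K$, and $K=\partial K$. So the equality holds everywhere. Then $\overline u=\max_{y\in K}\B_R(|x-y|,t)$ is also a subsolution.
\end{proof}

\section{Estimates for the pressure}\label{S:est}

In this section $u$ is a nonnegative solution of the form $c+S_tu_0$, with $c\in\R$ and $u_0\in C_0(\Rd)$.

\subsection{Harnack inequality}

\begin{theorem}\label{T:harnack}
For all $x,y\in\Rd$ and $0<\tau_1<\tau_2$,
\begin{equation}\label{E:harnack}
 w(y,\tau_2)\ge w(x,\tau_1)-Z(|x-y|,\tau_2-\tau_1).
\end{equation}
\end{theorem}

\begin{proof}
Step 1. By the contraction property we may assume that $u(0)$ is Lipschitz and has a positive infimum. Fix $T>0$. On $\Rd\times[0,T]$ the function $w$ is bounded, uniformly continuous, and Lipschitz in $x$ with some constant $\ell$. It vanishes at $\tau=0$ and is positive afterwards. As $|x|\to\infty$, it converges uniformly to an increasing function of $\tau$.

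For $\eps>0$ let
\[
 H(p)=|p|^{h+1}+\eps(|p|^2-\ell^2-1),\qquad p\in\Rd,
\]
and let $\Lambda$ be its Legendre transform. Since $H$ is $C^2$ and uniformly convex, $\Lambda$ is $C^2$. Moreover
\[
 0<\Lambda(z)\le Z(|z|,1)+\eps(\ell^2+1),\qquad\Lambda(z)\ge(\ell+1)|z|-C .
\]
For $0<\tau_1<\tau_2<T$ define
\[
 \Psi=w(x,\tau_1)-w(y,\tau_2)-(\tau_2-\tau_1)\Lambda\Bigl(\frac{x-y}{\tau_2-\tau_1}\Bigr)-\frac\eps{T-\tau_2}.
\]
It suffices to prove $\Psi\le0$ and then let $\eps\to0$.

Step 2. Suppose that $\sup\Psi>0$, and take a maximizing sequence. Along it, $\tau_1$ stays away from $0$ and $\tau_2$ stays away from $T$. The inequality
\[
 \Psi\le w(x,\tau_1)-w(x,\tau_2)-|x-y|+C(\tau_2-\tau_1)
\]
shows that $|x-y|$ is bounded and that $\tau_2-\tau_1$ stays away from $0$. The behaviour of $w$ at infinity then shows that $x$ is bounded. So the supremum is attained. At the maximum point we have
\[
 w_1:=w(x,\tau_1)>w_2:=w(y,\tau_2)>0 .
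\]

Put $z=(x-y)/(\tau_2-\tau_1)$ and $p=D\Lambda(z)$. Then $H(p)=p\cdot z-\Lambda(z)$, and $|p|\le\ell$ because $w$ is $\ell$-Lipschitz. Hence $e:=|p|^{h+1}-H(p)>0$.

Apply the theorem of sums \cite[Theorem 3.2]{CIL} in $\R^{d+1}\times\R^{d+1}$ with parameter $\eta>0$. It gives a limiting superjet of $w$ at $(x,\tau_1)$ and a limiting subjet at $(y,\tau_2)$. Both have spatial gradient $p$. Their time derivatives are $H(p)$ and $H(p)-\eps(T-\tau_2)^{-2}$. Call their spatial Hessians $X_1$ and $X_2$, and set
\[
 P_i=|p|^{h-3}\langle X_ip,p\rangle+k(\tau_i),
\]
where the first term is $0$ if $p=0$. Equation \eqref{E:w} gives $(h-1)w_1P_1\ge-e$ and $(h-1)w_2P_2\le-e$. Therefore
\begin{equation}\label{E:low}
 \tau_1^2P_1-\tau_2^2P_2\ge\frac e{h-1}\Bigl(\frac{\tau_2^2}{w_2}-\frac{\tau_1^2}{w_1}\Bigr)>0,
\end{equation}
and this lower bound does not depend on $\eta$.

Step 3. If $p=0$, the left side of \eqref{E:low} equals $(\tau_1-\tau_2)/(h(h+1))<0$, a contradiction. If $p\ne0$, then $\nu=\hat p$ is an eigenvector of $D^2\Lambda(z)=D^2H(p)^{-1}$ with eigenvalue $(h(h+1)|p|^{h-1}+2\eps)^{-1}$. Test the matrix inequality of the theorem of sums on the vector $((\tau_1\nu,0),(\tau_2\nu,0))$. This gives
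\[
 \tau_1^2\langle X_1\nu,\nu\rangle-\tau_2^2\langle X_2\nu,\nu\rangle
 \le\frac{\tau_2-\tau_1}{h(h+1)|p|^{h-1}}+C\eta .
\]
Multiplying by $|p|^{h-1}$, we obtain $\tau_1^2P_1-\tau_2^2P_2\le C\eta$. For small $\eta$ this contradicts \eqref{E:low}.
\end{proof}

\subsection{Semiconvexity in space}

\begin{theorem}\label{T:AB}
For each $t>0$, $\lap v(\cdot,t)\ge-1/(2h^2t)$ in the viscosity sense in $\{v(\cdot,t)>0\}$.
\end{theorem}

\begin{proof}
Let $\phi$ touch $w$ from above at a point $(x,\tau)$ where $w>0$. By \eqref{E:harnack},
\[
 \phi(x-sz,\tau+s)\ge\phi(x,\tau)-sZ(|z|,1)
\]
for $z\in\Rd$ and small $s>0$. Letting $s\to0$ and maximizing over $z$, we find $\phi_\tau\ge|D\phi|^{h+1}$. Then \eqref{E:w} gives $\lap\phi\ge-k(\tau)$.

Now let $\phi(x)$ touch $w(\cdot,\tau_0)$ strictly from above at a point of positivity. Apply what we just proved at local maxima of $w-\phi-(\tau-\tau_0)^2/\eta$, and let $\eta\to0$. This yields $\lap w(\cdot,\tau_0)\ge-k(\tau_0)$, which is the claim in the original variables.
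\end{proof}

\begin{lemma}\label{L:ell}
Fix $t>0$ and put $f=t^{1/h}v(\cdot,t)/b$. Let $D$ be open, with $D\cap\{f>0\}$ bounded. Let $g\in C^2(D)\cap C(\overline D)$ be nonnegative, with $\lap g=-q^h/h$ in $D$. If $f\le g$ on $\partial D$, then $f\le g$ in $D$.
\end{lemma}

\begin{proof}
Theorem~\ref{T:AB} says that $\lap f\ge-q^h/h$ where $f>0$. For $\eta>0$ we have $\lap((1+\eta)g)<-q^h/h$. So $f-(1+\eta)g$ has no positive maximum in $D$.
\end{proof}

Define $R(t)\ge0$ by $\|u(t)\|=\B_{R(t)}(0,t)$. If $R\ge R(t)$ and $R>0$, there is a unique function $\psi(\cdot,t)$ such that
\begin{equation}\label{E:psi}
 u(x,t)=\B_R(\psi(x,t),t),\qquad0\le\psi(x,t)\le Rt^\beta .
\end{equation}

\begin{cor}\label{C:psi}
\begin{enumerate}
\item[(i)] The function $R(t)$ is nondecreasing.
\item[(ii)] The function $\psi(\cdot,t)$ is $1$-Lipschitz. In particular, if $u(t)$ attains its maximum at $x_t$, then $u(x,t)\ge\B_{R(t)}(|x-x_t|,t)$.
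\item[(iii)] Let $t/2\le s\le t$, and define $\psi$ at both times with the same $R\ge R(t)$. If $|x-y|\ge\psi(y,s)$, then $\psi(x,t)\le\psi(y,s)+|x-y|$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) We have $\sup_xw=bR(t)^q$. Take $x=y$ in \eqref{E:harnack}.

(ii) This is a variant of comparison with cones \cite{CEG}. With $\varrho=Rt^\beta$, formula \eqref{E:Bpress} gives $f=\varrho^q-\psi^q$. Fix $y$ with $a=\psi(y,t)>0$. Apply Lemma~\ref{L:ell} in $D=\{0<|x-y|<a\}$ with $g=\varrho^q-(a-|x-y|)^q$. It gives $\psi(x,t)\ge a-|x-y|$ in $D$, and outside $D$ this inequality is trivial. For the last assertion take $R=R(t)$, so that $\psi(x_t,t)=0$.

(iii) By (ii) we may assume $s<t$. Let $\tau_1<\tau_2$ correspond to $s$ and $t$, so that $\lambda=\tau_2/\tau_1\le2$. Put $a=\psi(y,s)$, and let $x'$ be the point of the segment $[y,x]$ with $|x'-y|=(\lambda-1)a$. Since $w=bR^q-Z(\psi,\tau)$, \eqref{E:harnack} and the homogeneity of $Z$ give
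\[
 Z(\psi(x',t),\tau_2)\le Z(a,\tau_1)+Z\bigl((\lambda-1)a,(\lambda-1)\tau_1\bigr)=Z(\lambda a,\tau_2).
\]
Thus $\psi(x',t)\le a+|x'-y|$, and (ii) completes the proof.
\end{proof}

\section{Asymptotic behaviour in the whole space}

In this section $u_0$ satisfies \eqref{E:class}.

\subsection{Decay rate}

\begin{prop}\label{P:decay}
The envelopes $U(t)$ and $L(t)$ are integrable. The integrals of $U$, $U_+$ and $L_-$ are nonincreasing in $t$, and that of $L$ is nondecreasing. Moreover, $\|u(t)\|\le Ct^{-\beta}$ and $\|Du(t)\|\le Ct^{-2\beta}$.
\end{prop}

\begin{proof}
Let $\Phi(r)=\max_{|x|=|r|}|u_0(x)|$. By Lemma~\ref{L:env},
\[
 -S^1_t\Phi\le L(t)\le U(t)\le S^1_t\Phi .
\]
This gives the integrability and, by \eqref{E:KV}, the bound on $\|u(t)\|$. The lemma also implies $U_+(t)\le S^1_{t-s}U_+(s)$ and $L_-(t)\le S^1_{t-s}L_-(s)$. All four monotonicity statements now follow from conservation of mass in dimension one.

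For the gradient, consider the nonnegative solution $\tilde u(s)=u(t/2+s)+\|u(t/2)\|$. At $s=t/2$ it is bounded by $\B_R(0,t/2)$, for some $R$ independent of $t$. Apply Corollary~\ref{C:psi}(ii) and \eqref{E:Bder}.
\end{proof}

\subsection{Asymptotic behaviour. Proof of Theorem \ref{T:1}}

Step 1. Let $M(t)=\int U_+(r,t)\,dr$, and define $R^+\ge0$ by $m(R^+)=\lim_{t\to\infty}M(t)$. We claim that
\begin{equation}\label{E:Uconv}
 W_t(\xi):=t^\beta U_+(t^\beta\xi,t)\to\B_{R^+}(\xi,1)\quad\text{uniformly on }\R .
\end{equation}
Fix $s$, and put $z(t)=S^1_{t-s}U_+(s)$ and $m(R_s)=M(s)$. Then $U_+(t)\le z(t)$ and
\[
 \int(z-U_+)\,dr\le M(s)-m(R^+).
\]
By \eqref{E:KV}, $t^\beta z(t^\beta\xi,t)$ converges uniformly to $\B_{R_s}(\xi,1)$. These functions are nonnegative and have the same integral, so the convergence also holds in $L^1$. Hence
\[
 \limsup_{t\to\infty}\|W_t-\B_{R^+}(\cdot,1)\|_{L^1}\le2\bigl(M(s)-m(R^+)\bigr).
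\]
Letting $s\to\infty$ gives convergence in $L^1$. The $W_t$ are equi-Lipschitz by Proposition~\ref{P:decay}, so \eqref{E:Uconv} follows. The same holds for $L_-$, with a parameter $R^-\ge0$.

Step 2. The two envelopes agree at the origin, so $U_+(0,t)L_-(0,t)=0$. Therefore $R^+R^-=0$. Replacing $u$ by $-u$ if necessary, we assume $R^-=0$ and put $R_*=R^+$. Then $\int L_-\,dr\to0$ and, uniformly in $x$,
\begin{equation}\label{E:half}
\begin{gathered}
 -o(t^{-\beta})\le u(x,t)\le\B_{R_*}(|x|,t)+o(t^{-\beta}),\\
 u(0,t)=\B_{R_*}(0,t)+o(t^{-\beta}).
\end{gathered}
\end{equation}
If $R_*=0$, this is \eqref{E:conv}.

Step 3. Let $R_*>0$ and fix $\delta\in(0,1)$. The solution $\tilde u(s)=u(\delta t+s)+\|u_-(\delta t)\|$ is nonnegative. At $s=(1-\delta)t$ it equals $u(t)+o(t^{-\beta})$. Write it at that time as $\B_R(\psi,s)$, with $R$ chosen so that $\B_R(0,s)=\|\tilde u(s)\|$.

By \eqref{E:half}, as $t\to\infty$ we have $\psi(0)=o(t^\beta)$ and $R\to R_\delta$, where $\B_{R_\delta}(0,1-\delta)=\B_{R_*}(0,1)$. Corollary~\ref{C:psi}(ii) gives $\psi(x)\le|x|+o(t^\beta)$. Therefore, uniformly in $x$,
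\[
 u(x,t)\ge\B_{R_\delta}(|x|,(1-\delta)t)-o(t^{-\beta}).
\]
Letting $\delta\to0$ and using \eqref{E:half}, we obtain \eqref{E:conv}.

Step 4. Since $U_-\le L_-$, we have $\int U\,dr\to m(R_*)$. Since $L\le U$ and $\int L_-\,dr\to0$, Fatou's lemma and \eqref{E:conv} give $\int L\,dr\to m(R_*)$. With Proposition~\ref{P:decay}, this proves \eqref{E:mass}.

If $u_0\ge0$ is nontrivial, then $R(t)>0$ for small $t$, and $R(t)$ increases to $R_*$. So $R_*>0$.

Finally, let $u_0\ge0$ be radial and violate \eqref{E:class}. For radial data satisfying \eqref{E:class}, formula \eqref{E:mass} gives $m(R_*)=\int U(r,0)\,dr$. So $u_0$ lies above compactly supported radial data with arbitrarily large $R_*$, and $t^\beta u(0,t)\to\infty$ by comparison. \qed

\section{Rates and free boundaries}

\subsection{Convergence rate}\label{S:rate}

Let $u_0\ge0$ be nontrivial and supported in $\{|x|\le r_0\}$. Then $R(t)\nearrow R_*$. We define $\psi$ by \eqref{E:psi} with $R=R_*$, and for $\theta\in\Sph$ we set
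\[
 \varrho(t)=R_*t^\beta,\qquad
 \zeta(\theta,t)=\max_{x\in\supp u(t)}x\cdot\theta,\qquad
 \sigma_t(\theta)=\zeta(\theta,t)-\varrho(t).
\]
Comparison with the traveling wave \eqref{E:TW} shows that
\begin{equation}\label{E:speed}
\begin{gathered}
 \text{if }\ v(x,s)\le c^{1/h}\bigl(\zeta(\theta,s)-x\cdot\theta\bigr)_+\ \text{ for all }x,\\
 \text{then }\ \zeta(\theta,t)\le\zeta(\theta,s)+c(t-s)\ \text{ for }t>s .
\end{gathered}
\end{equation}

\begin{prop}\label{P:bounds}
The following statements hold for $t>0$.
\begin{enumerate}
\item[(i)] $\sigma_t(\theta)$ is locally Lipschitz and nonincreasing in $t$, and $-2r_0\le\sigma_t\le r_0$.
\item[(ii)] $(R_*-R(t))t^\beta$ is at most $r_0$ and tends to $0$ as $t\to\infty$.
\item[(iii)] $\psi(x,t)\ge\min\{\varrho(t),\,x\cdot\theta-\sigma_t(\theta)\}$ for all $x$ and $\theta$.
\item[(iv)] $\B_{R(t)}(|x|+r_0,t)\le u(x,t)\le\B_{R_*}((|x|-r_0)_+,t)$.
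\end{enumerate}
In particular, \eqref{E:rate} holds.
\end{prop}

\begin{proof}
By \eqref{E:Bpress} and Corollary~\ref{C:psi}(ii), $v(\cdot,s)$ has Lipschitz constant at most $(\beta R(s)s^{\beta-1})^{1/h}$. So \eqref{E:speed} applies with $c=\beta R(s)s^{\beta-1}$. Also, $\zeta$ is nondecreasing in $t$, since positivity persists by \eqref{E:harnack}. Thus $\zeta$ is locally Lipschitz in $t>0$, and $\partial_t\zeta\le\beta R(t)t^{\beta-1}\le\varrho'(t)$ almost everywhere.

For each $\eps>0$, the initial pressure lies below $c^{1/h}(r_0+\eps-x\cdot\theta)_+$ when $c$ is large. Hence $\limsup_{t\to0}\zeta\le r_0$. Let $x_t$ be a maximum point of $u(t)$. By Corollary~\ref{C:psi}(ii), the support of $u(t)$ contains the ball of centre $x_t$ and radius $R(t)t^\beta$. Altogether,
\begin{equation}\label{E:squeeze}
 x_t\cdot\theta+R(t)t^\beta\le\zeta(\theta,t)\le r_0+\int_0^tR(s)\,d(s^\beta).
\end{equation}
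Maximizing the left side over $\theta$ gives
\[
 |x_t|+\int_0^t\bigl(R(t)-R(s)\bigr)\,d(s^\beta)\le r_0 .
\]
So $|x_t|\le r_0$ and, by monotone convergence,
\[
 \int_0^\infty\bigl(R_*-R(s)\bigr)\,d(s^\beta)\le r_0 .
\]
The integrand is nonincreasing. Restricting the integral to $(0,t)$ and to $(t/2,t)$ proves the two parts of (ii). The bounds in (i) then follow from \eqref{E:squeeze}.

Statement (iii) holds because $\psi$ is $1$-Lipschitz and equals $\varrho(t)$ where $x\cdot\theta\ge\zeta(\theta,t)$. With $\theta=\hat x$ it gives the upper bound in (iv). The lower bound follows from Corollary~\ref{C:psi}(ii) and $|x_t|\le r_0$. Finally, (ii), (iv) and \eqref{E:Bder} imply \eqref{E:rate}.
\end{proof}

\subsection{Second term. Proof of Theorem \ref{T:2}}

Step 1: reduction to nonnegative data. By \eqref{E:conv}, $u(x,t)>0$ for $|x|\le\frac12R_*t^\beta$ and large $t$. As $R_*>0$, the proof of Theorem~\ref{T:1} provides a time $t_0$ with $\int L_-(r,t_0)\,dr<m(R_*/4)$.

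Let $z(t)=S_{t-t_0}(u_-(t_0))$, so that $u\ge-z$ for $t\ge t_0$. By \eqref{E:mass}, the limit parameter of $z$ is less than $R_*/4$. By Proposition~\ref{P:bounds}(iv), $z$ vanishes for $|x|\ge C+\frac14R_*t^\beta$. Hence $u\ge0$ everywhere for large $t$.

Moving the time origin changes $\B_{R_*}$ by $O(t^{-\beta-1})=o(t^{-2\beta})$ and changes $R_*t^\beta$ by $o(1)$. We may therefore work in the setting of Section~\ref{S:rate}. Below, all error terms are uniform in the directions involved.

\smallskip
Step 2: the shift. Define $\sigma(\theta)=\lim_{t\to\infty}\sigma_t(\theta)$. Take $y\in\supp u(t)$ with $y\cdot\theta=\zeta(\theta,t)$. Then $\varrho(t)-2r_0\le y\cdot\theta\le|y|\le\varrho(t)+r_0$, so $|\theta-\hat y|=o(1)$ by \eqref{E:angle}. Apply Lemma~\ref{L:refl} to points of positivity converging to $y$. For any $\theta'\in\Sph$ we get
\[
 \zeta(\theta',t)\ge|y|-2r_0|\theta'-\hat y|\ge\zeta(\theta,t)-2r_0|\theta'-\theta|-o(1).
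\]
Thus $\sigma$ is Lipschitz. By Dini's theorem, $\sigma_t\to\sigma$ uniformly.

\smallskip
Step 3: good times. Fix $\eps\in(0,1)$ and $0<\kappa<1/(3(h+1))$. Call a time $s$ \emph{good for} $\theta$ if there is a point $y$ with
\begin{equation}\label{E:good}
 y\cdot\theta-\sigma_s(\theta)=\kappa\varrho(s),\qquad\psi(y,s)\le\kappa\varrho(s)+\eps .
\end{equation}
We claim that, for $t$ large independently of $\theta$, the interval $[t/2,t]$ contains a good time. The reason is that at other times the front moves too slowly.

Suppose $s$ is large and not good. Write
\[
 \varrho=\varrho(s),\qquad r=x\cdot\theta-\sigma_s(\theta),\qquad a=\eps\kappa^{1/h},\qquad f=\varrho^q-\psi(\cdot,s)^q .
\]
Then $f=0$ for $r\ge\varrho$, and $f\le\varrho^q-(\kappa\varrho+\eps)^q$ on the hyperplane $r=\kappa\varrho$. In the slab $\kappa\varrho<r<\varrho$ consider $g=(\varrho-a)^q-(r-a)^q$. By convexity,
\[
 \varrho^q-(\varrho-a)^q\le qa\varrho^{1/h}=q\eps(\kappa\varrho)^{1/h}\le(\kappa\varrho+\eps)^q-(\kappa\varrho-a)^q .
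\]
So $f\le g$ on the boundary of the slab, and hence inside by Lemma~\ref{L:ell}. Since $g$ is concave in $r$, we obtain
\[
 f\le q(\varrho-a)^{1/h}(\varrho-r)_+
\]
for $r\ge\kappa\varrho$. For large $s$ this also holds when $r<\kappa\varrho$, because $f\le\varrho^q$ and $q(1-\kappa)>1$.

As $v=bs^{-1/h}f$, the last inequality is the hypothesis of \eqref{E:speed} with $c=\beta(\varrho-a)/s=\varrho'(s)-\beta a/s$. Hence $\partial_s\sigma_s(\theta)\le-\beta a/s$ whenever this derivative exists. If $[t/2,t]$ contained no good time, we would get
\[
 \sigma_{t/2}(\theta)-\sigma_t(\theta)\ge\beta a\log2 .
\]
By Step 2 this is impossible for large $t$, and the claim is proved.

\smallskip
Step 4: from one point to the whole ray. Let $s\in[t/2,t]$ be good for $\theta$, and let $y$ be as in \eqref{E:good}. Since $\psi(y,s)<\varrho(s)$, Proposition~\ref{P:bounds} gives
\[
 |y|\le\psi(y,s)+r_0\le y\cdot\theta+3r_0+1 .
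\]
Also $|y|\to\infty$ as $t\to\infty$, so $|\theta-\hat y|=o(1)$ by \eqref{E:angle}. Lemma~\ref{L:refl} provides a point $y'=(|y|-o(1))\theta$ with
\[
 \psi(y',s)\le\psi(y,s)\le|y'|-\sigma(\theta)+\eps+o(1).
\]
Both $|y'|$ and $\psi(y',s)$ are at most $\kappa\varrho(t)+C$. So if $x=|x|\theta$ with $|x|\ge3\kappa\varrho(t)$, then $|x-y'|=|x|-|y'|\ge\psi(y',s)$ for large $t$. Corollary~\ref{C:psi}(iii) now yields
\[
 \psi(x,t)\le|x|-\sigma(\theta)+\eps+o(1).
\]
Since $\eps$ is arbitrary and $\psi\le\varrho$, this and Proposition~\ref{P:bounds}(iii) give
\begin{equation}\label{E:psiconv}
 \sup_{|x|\ge3\kappa\varrho(t)}\bigl|\psi(x,t)-\min\{\varrho(t),|x|-\sigma(\hat x)\}\bigr|\to0 .
\end{equation}

Step 5: conclusion. In the region $|x|\ge3\kappa\varrho(t)$, the difference in \eqref{E:second} is $o(t^{-2\beta})$ by \eqref{E:psiconv} and \eqref{E:Bder}. In the remaining region, both $u(x,t)$ and $\B_{R_*}(|x|-\sigma(\hat x),t)$ lie between
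\[
 \B_{R(t)}(|x|+2r_0,t)\quad\text{and}\quad\B_{R_*}((|x|-2r_0)_+,t).
\]
By Proposition~\ref{P:bounds}(ii) and \eqref{E:Bder}, these differ by at most $(C\kappa^{1/h}+o(1))t^{-2\beta}$, with $C$ independent of $\kappa$. Letting $\kappa\to0$ proves \eqref{E:second}.

The lower bound just used shows that $u>0$ for $|x|\le3\kappa\varrho(t)$ and large $t$. Elsewhere, the first line of \eqref{E:fb} follows from \eqref{E:psiconv}. The second line follows from the uniform convergence of $\sigma_t$. \qed

\subsection{The set of shifts. Proof of Theorem \ref{T:3}}

Recall that the shift is the limit of $\zeta(\theta,t)-R_*t^\beta$. A translation of $u$ leaves $R_*$ unchanged and adds a linear function to the shift. Adding linear functions preserves $\Sigma$.

\smallskip
Step 1: shifts belong to $\Sigma$. We may assume $u\ge0$. By \eqref{E:squeeze} and Proposition~\ref{P:bounds}(ii), any cluster point $a$ of $x_t$ satisfies $\psi_\sigma(a)\le0$.

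Suppose that $\min\psi_\sigma<0$. After a translation, $\sigma\ge\delta>0$. From \eqref{E:second} and \eqref{E:Bder} we get $L(r,t)\ge\B_{R_*}(|r|-\delta,t)-o(t^{-2\beta})$ uniformly in $r$. Integrate over $|r|\le\varrho(t)+\delta$ and use $L\ge0$ elsewhere. For large $t$ this gives
\[
 \int_\R L(r,t)\,dr\ge m(R_*)+2\delta\,\B_{R_*}(0,t)-o(t^{-\beta})>m(R_*),
\]
which contradicts \eqref{E:mass}.

\smallskip
Step 2: convex sets. If $K$ is compact and convex with empty interior, then $\B_R(\dist(x,K),t+1)$ is a solution by Proposition~\ref{P:core}. It has $R_*=R$, and its shift is the support function of $K$.

\smallskip
Step 3: choice of data for the density statement. The scaling $\lambda u(x,\lambda^{h-1}t)$ preserves shifts, so we may take $R=1$. Let $\sigma\in\Sigma$ and $\eps>0$. After a translation, $\psi_\sigma(0)=0$, and hence $\psi_\sigma(x)\le|x|$.

For a large $t_0$, let $u$ be the solution for $t\ge t_0$ with $u(x,t_0)=\B_1(\psi_\sigma(x),t_0)$. By Proposition~\ref{P:core},
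\begin{equation}\label{E:sandw}
 \B_1(|x|,t)\le u(x,t)\le\B_1(\psi_\sigma(x),t).
\end{equation}
So $R_*=1$, and the shift $\sigma_u$ of $u$ satisfies $\sigma_u\le\sigma$. We show that $\sigma_u\ge\sigma-3\eps$ if $t_0$ is large enough.

For $A>0$ and $\theta\in\Sph$ we have
\[
 \psi_\sigma(A\theta)=\max_{\theta'\in\Sph}\bigl(A-\tfrac A2|\theta-\theta'|^2-\sigma(\theta')\bigr).
\]
By uniform continuity we can fix $A>\max\sigma$ such that $\psi_\sigma(A\theta)\le A-\sigma(\theta)+\eps$ for all $\theta$. Now fix $\theta$, and put $a_0=A-\sigma(\theta)+\eps$ and $r=|x-A\theta|$. Then $\psi_\sigma(x)\le r+a_0$. The constants below do not depend on $\theta$.

\smallskip
Step 4: a barrier. We use the variables of \eqref{E:w}, with $\tau\ge\tau_0=t_0^\mu/\mu$. Set
\[
 z_0=\frac{(h-1)b}{4h(h+1)},\qquad E(\tau)=Z(A,\tau),\qquad\delta(\tau)=\frac{E(\tau)}{hz_0},
\]
\[
 \underline w=b-E(\tau)-(1-\delta(\tau))\,Z(r+a(\tau),\tau),
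\]
where $a(\tau_0)=a_0+\eps$ and $a'=NE\tau^{-h/(h+1)}$. The constant $N=N(h)$ is chosen below. Since $E$ is a multiple of $\tau^{-1/h}$, the function $a'$ is integrable at infinity. For large $\tau_0$ we thus have $a\le a_0+2\eps$, $E\le b/4$ and $\delta\le1/2$.

Write $Z=Z(r+a,\tau)$. Where $\underline w>0$ we have $Z\le2b$. We use \eqref{E:Z}, $\delta'\le0$, and $\delta\le1-(1-\delta)^h\le h\delta$. For $r>0$ and $\underline w>0$ they give
\[
 \underline w_\tau-|D\underline w|^{h+1}-(h-1)\underline w(\lap\underline w+k)
 \le\frac{E}{h\tau}+\frac{\delta Z}{\tau}-\frac{a'Z_r}2-\frac{4z_0\delta\,\underline w}{b\,\tau}.
\]
If $Z\le z_0$, then $\underline w\ge b/2$, and the right side is at most $(E/h-z_0\delta)/\tau=0$. If $Z\ge z_0$, then $Z_r\ge(z_0/(h\tau))^{1/(h+1)}$, and the right side is nonpositive once $N$ is large. So the function $\underline u$ corresponding to $\underline w_+$ is a classical subsolution where it is positive and $r>0$. At a zero of $\underline u$, a test function from above has a minimum, so the subsolution inequality holds there too.

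At $r=0$ we have $\underline w\le b-Z(A,\tau)\le w$ by \eqref{E:sandw}. At $\tau=\tau_0$, on the set $\{\underline w>0\}$, we have $r+a\le C\tau_0^{1/(h+1)}$. As $\delta(\tau_0)=O(\tau_0^{-1/h})$, for large $\tau_0$ it follows that
\[
 \Bigl(\frac{r+a_0}{r+a_0+\eps}\Bigr)^q\le1-\frac\eps{r+a_0+\eps}\le1-\delta(\tau_0).
\]
Hence $\underline w\le b-Z(r+a_0,\tau_0)\le w$ on that set. Comparison in $\Rd\setminus\{A\theta\}$ gives $\underline u\le u$.

Since $b\delta\ge E$, we have $\underline w>0$ whenever $Z<b$, that is, whenever $r+a<t^\beta$. Therefore
\[
 \zeta(\theta,t)\ge A+t^\beta-a_0-2\eps=t^\beta+\sigma(\theta)-3\eps ,
\]
as required. \qed

\subsection{Slowly decaying data}

Proposition~\ref{P:bounds} also gives a criterion for nonnegative data that need not satisfy \eqref{E:class}.

\begin{prop}\label{P:slow}
Let $0\le u_0\in C_0(\Rd)$, with $|x|u_0(x)\to0$ as $|x|\to\infty$. Then \eqref{E:conv} holds for some $R_*$ if and only if $t^\beta\|u(t)\|$ is bounded. This is the case if $u_0(x)\le\Phi(x_1)$ for some $\Phi\in L^1\cap C_0(\R)$.
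\end{prop}

\begin{proof}
Necessity is clear. Conversely, suppose $u_0\not\equiv0$ and $R_*:=\lim R(t)<\infty$. Fix $\eta>0$. For large $t$, the function $(u_0-\eta t^{-\beta})_+$ is supported in $\{|x|\le\eta t^\beta\}$. It lies below $u_0$, so its limit parameter is at most $R_*$. Comparison and Proposition~\ref{P:bounds}(iv) give
\[
 u(x,t)\le\eta t^{-\beta}+\B_{R_*}\bigl((|x|-\eta t^\beta)_+,t\bigr).
\]
As $\eta$ is arbitrary, $u\le\B_{R_*}(|x|,t)+o(t^{-\beta})$. Since $R(t)\to R_*>0$, the maximum points must satisfy $x_t=o(t^\beta)$. Corollary~\ref{C:psi}(ii) now gives the matching lower bound.

For the last assertion, compare $u$ with the planar solution $(S^1_t\Phi)(x_1)$ and use \eqref{E:KV}.
\end{proof}

\section{Comments and extensions}

\noindent$\bullet$ Condition \eqref{E:class} is optimal among radial majorants, but it is not necessary for nonradial data. For $d\ge2$, take $0\le\phi\in C_c(\R)$ with $\phi(0)>0$. Then $u_0=\phi(x_1)/((2+|x|)\log(2+|x|))$ violates \eqref{E:class} and is covered by Proposition~\ref{P:slow}. We have no necessary and sufficient condition for \eqref{E:conv} in terms of general $u_0$.

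\smallskip
\noindent$\bullet$ If $R_*=0$, as happens for odd data, Theorem~\ref{T:1} says only that $\|u(t)\|=o(t^{-\beta})$. We do not identify the leading term in that case.

\smallskip
\noindent$\bullet$ Theorem~\ref{T:3} determines the closure of the set of shifts. Whether every Lipschitz element of $\Sigma$ is attained exactly is left open.

\smallskip
\noindent$\bullet$ We have not treated $h\le1$, nor the Dirichlet problem, for which see \cite{AJK,LS,PV}.

\begin{thebibliography}{99}

\bibitem{AJK} G. Akagi, P. Juutinen, R. Kajikiya, Asymptotic behavior of viscosity solutions for a degenerate parabolic equation associated with the infinity-Laplacian, Math. Ann. 343 (2009), 921--953.

\bibitem{AHS1} B. Andrews, D. Hauer, J. Slegers, A multi-point maximum principle to prove global Harnack inequalities for Schr\"odinger operators, arXiv:2509.07575.

\bibitem{AHS2} B. Andrews, D. Hauer, J. Slegers, A multi-point maximum principle to prove the global Harnack inequality for the doubly nonlinear heat equation, arXiv:2610.21732.

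\bibitem{AB} D. G. Aronson, Ph. B\'enilan, R\'egularit\'e des solutions de l'\'equation des milieux poreux dans $\R^N$, C. R. Acad. Sci. Paris 288 (1979), 103--105.

\bibitem{CEG} M. G. Crandall, L. C. Evans, R. F. Gariepy, Optimal Lipschitz extensions and the infinity Laplacian, Calc. Var. Partial Differential Equations 13 (2001), 123--139.

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{EV} J. R. Esteban, J. L. V\'azquez, Homogeneous diffusion in $\R$ with power-like nonlinear diffusivity, Arch. Rational Mech. Anal. 103 (1988), 39--80.

\bibitem{JL} T. Jeffres, X. Li, Li--Yau and Harnack estimates for nonlinear parabolic equations, arXiv:2610.09009.

\bibitem{JLM} P. Juutinen, P. Lindqvist, J. J. Manfredi, On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation, SIAM J. Math. Anal. 33 (2001), 699--717.

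\bibitem{KV} S. Kamin, J. L. V\'azquez, Fundamental solutions and asymptotic behaviour for the $p$-Laplacian equation, Rev. Mat. Iberoam. 4 (1988), 339--354.

\bibitem{KV2} S. Kamin, J. L. V\'azquez, Asymptotic behaviour of solutions of the porous medium equation with changing sign, SIAM J. Math. Anal. 22 (1991), 34--45.

\bibitem{LS} Ph. Lauren\c cot, C. Stinner, Refined asymptotics for the infinite heat equation with homogeneous Dirichlet boundary conditions, arXiv:1004.4418.

\bibitem{PaV} M. Parviainen, J. L. V\'azquez, Equivalence between radial solutions of different parabolic gradient-diffusion equations and applications, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 21 (2020), 303--359.

\bibitem{PV} M. Portilheiro, J. L. V\'azquez, Degenerate homogeneous parabolic equations associated with the infinity-Laplacian, Calc. Var. Partial Differential Equations 46 (2013), 705--724; arXiv:1009.3166.

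\bibitem{PV2} M. Portilheiro, J. L. V\'azquez, A porous medium equation involving the infinity-Laplacian. Viscosity solutions and asymptotic behaviour, Comm. Partial Differential Equations 37 (2012), 753--793.

\bibitem{RRR} J.-M. Roquejoffre, L. Rossi, V. Roussier-Michon, Sharp large time behaviour in $N$-dimensional Fisher--KPP equations, Discrete Contin. Dyn. Syst. 39 (2019), 7265--7290.

\bibitem{V} J. L. V\'azquez, Asymptotic behaviour and propagation properties of the one-dimensional flow of gas in a porous medium, Trans. Amer. Math. Soc. 277 (1983), 507--527.

\end{thebibliography}

\end{document}
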